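\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\BMO}{\mathrm{BMO}_\rho(\X)}
\newcommand{\BLO}{\mathrm{BLO}_\rho(\X)}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator*{\einf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{\Large\bf A SHORT PROOF OF THE LOCALIZED BMO--BLO ESTIMATES
FOR MAXIMAL OPERATORS AND THE $g$-FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a doubling metric measure space and $\rho$ a positive function
on $\X$. This note gives a short proof of the theorems of Yang, Yang and Zhou
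that the natural, Hardy--Littlewood, radial and Poisson maximal functions of
$f\in\BMO$, as well as the square of its Littlewood--Paley $g$-function,
belong to $\BLO$. Up to bounded errors, all the maximal functions reduce to
a single one. The $g$-function is handled by one pointwise comparison, which
holds on every ball and does not divide the scales at the critical radius.
The proof uses neither admissibility of $\rho$, nor reverse doubling, nor
regularity of the kernels defining the maximal functions.

\smallskip
\noindent 2020 {\it Mathematics Subject Classification.} Primary 42B35;
Secondary 42B25.

\noindent{\it Key words and phrases.} Space of homogeneous type, localized
BMO space, localized BLO space, maximal function, $g$-function,
Schr\"odinger operator.
\end{abstract}

\section{Introduction}

The space BMO of John and Nirenberg \cite{jn} replaces $L^\infty$ in many
endpoint estimates, and several nonlinear operators send it into the smaller
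class BLO of Coifman and Rochberg \cite{cr}. Bennett \cite{b} proved this for
the natural and the Hardy--Littlewood maximal functions; see Ou \cite{o} for
an approach through weights and Karagulyan \cite{k} for abstract ball-bases.
For squares of Littlewood--Paley functions it is due to Leckband \cite{l} and
to Meng and Yang \cite{my}, and the case of the Euclidean heat semigroup was
recently reproved by Liang, Yang and Zhang \cite{lyz}. In these results the
image is assumed not to be identically infinite.

For a Schr\"odinger operator with a reverse H\"older potential, the
appropriate BMO space is localized by a critical radius function $\rho$.
Dziuba\'nski et al.\ \cite{dgmtz} showed that the maximal operators and the
$g$-function preserve this space, and Ma et al.\ \cite{mstz} later derived
such bounds from a $T1$ criterion. Yang, Yang and Zhou \cite{yyz} obtained the
stronger conclusion that the images lie in $\BLO$, for general kernels on an
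RD-space $\X$ with an admissible function $\rho$. They removed the reverse
doubling condition and treated Morrey--Campanato spaces in \cite{yyz2}.
Lin, Nakai and Yang \cite{lny} adapted the method to the Lusin area and
$g_\lambda^*$ functions.

The purpose of this note is to simplify the proof of the main results of
\cite{yyz}, namely Theorems 4.1, 5.1, 5.2 and 6.1 there and their corollaries
on boundedness. The proof for the $g$-function in \cite{yyz} distinguishes
three sizes of balls and up to three ranges of scales. It compares the values
of $\rho$ at different points and interpolates between a regularity and a
cancellation estimate. For the maximal operators, \cite{yyz} has separate
proofs for the natural and the radial maximal functions, and a further lemma
showing that subordination preserves the kernel conditions.

Two observations make these steps unnecessary. First, at scale $t$ we subtract
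from $f$ its mean over a ball of radius at least comparable to $t$, instead of
a mean over one fixed ball. The failure of the kernel to annihilate constants
then costs only $\omega(t/\rho(x))$, where $\omega$ is a fixed function
integrable against $ds/s$. The integral of this error against $dt/t$ does not
depend on $\rho(x)$. So the scales need not be cut at $\rho$, and the values
of $\rho$ need not be compared. Second, the approximations of the identity and
their subordinates all differ from the mean of $f$ over $B(x,t)$ by a bounded
quantity. So there is only one maximal function to estimate.

The remaining ingredients are known. The separation of the scales below and
above the radius of a ball is that of \cite{b,l,my,lyz}, and the decomposition
of $f$ at small scales goes back to Fefferman and Stein \cite{fs}. The
logarithmic bound for means is \cite[Lemma 2]{dgmtz} in the Euclidean case.
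The use of bounded perturbations comes from \cite{yyz}, where the comparison
of an approximation of the identity with a mean and the uniform bound for
$Q_tf$ also occur as intermediate steps. Everything needed is proved below,
except for the $L^2$ maximal theorem and the John--Nirenberg inequality.

The note is organized as follows. Section 2 describes the operators, and
Section 3 contains the spaces and two elementary lemmas. The maximal operators
are treated in Section 4 (Theorem \ref{t4.1}) and the $g$-function in
Section 5 (Theorem \ref{t5.1} and Corollary \ref{c5.1}). Section 6 indicates
the application to Schr\"odinger operators.

We end with some conventions. Positive constants $C$ depend only on the
doubling constant and on the constants in the hypotheses on the operators.
We write $a\ls b$ for $a\le Cb$, and $a=b+O(1)$ for $|a-b|\le C$; the latter
is also allowed when $a=b=+\infty$. A ball $B$ comes with a specified center
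and radius, $\lambda B$ is its concentric dilate, and
$f_B\equiv\mu(B)^{-1}\int_Bf\,d\mu$. Finally,
$\log^+s\equiv\max\{0,\log s\}$.

\section{Preliminaries}

Throughout, $(\X,d)$ is a metric space with a regular Borel measure $\mu$.
The measures $V_r(x)\equiv\mu(B(x,r))$ of the open balls satisfy
\[
0<V_{2r}(x)\le CV_r(x)<\infty\qquad(x\in\X,\ r>0).
\]
Let $\rho:\X\to(0,\infty)$ be any function, and put
$\D\equiv\{B(x,r):\ r\ge\rho(x)\}$. Fix $\delta>0$, let
$V(x,y)\equiv\mu(B(x,d(x,y)))$, and set
\[
k_t(x,y)\equiv\frac1{V_t(x)+V(x,y)}\Big(\frac t{t+d(x,y)}\Big)^\delta .
\]
A kernel $K$ acts by $Kf(x)\equiv\int_\X K(x,y)f(y)\,d\mu(y)$. As is implicit
in \cite{yyz}, the kernels below are taken to be measurable in $(t,x,y)$, and
the radial maximal functions formed from them to be measurable.

\begin{defn}\label{d2.1}
For real $f$, the natural maximal functions are
\[
Mf(x)\equiv\sup_{B\ni x}f_B,\qquad
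M_\rho f(x)\equiv\sup_{B\ni x,\ B\notin\D}f_B .
\]
The Hardy--Littlewood maximal functions are $\HL f\equiv M(|f|)$ and
$\HL_\rho f\equiv M_\rho(|f|)$.
\end{defn}

The operator $\HL$ is bounded on $L^2(\X)$; see \cite{cw71}.

\begin{defn}\label{d2.2}
Let $\{T_t\}_{t>0}$ be kernels such that, for all $t$, $x$ and $y$,
\begin{itemize}
\item[(T1)] $|T_t(x,y)|\le Ck_t(x,y)$;
\item[(T2)] $|T_t1(x)-1|\le C\min\{1,t/\rho(x)\}^\delta$.
\end{itemize}
With the probability measure $d\nu(s)\equiv(\pi s)^{-1/2}e^{-s}\,ds$ on
$(0,\infty)$, put
\[
P_tf(x)\equiv\int_0^\infty T_{t/(2\sqrt s)}f(x)\,d\nu(s).
\]
The radial maximal functions are $T^+f(x)\equiv\sup_{t>0}|T_tf(x)|$ and
$T^+_\rho f(x)\equiv\sup_{0<t<\rho(x)}|T_tf(x)|$. The Poisson maximal
functions $P^+f$ and $P^+_\rho f$ are formed in the same way from $P_t$.
\end{defn}

\begin{defn}\label{d2.3}
Let $\{Q_t\}_{t>0}$ be kernels such that, for all $t$, $x$, $x'$ and $y$ with
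$d(x,x')\le t/2$,
\begin{itemize}
\item[(Q1)] $|Q_t(x,y)|\le C\min\{1,\rho(x)/t\}^\delta\,k_t(x,y)$;
\item[(Q2)] $|Q_t(x,y)-Q_t(x',y)|\le C[d(x,x')/t]^\delta\,k_t(x,y)$;
\item[(Q3)] $|Q_t1(x)|\le C\min\{1,t/\rho(x)\}^\delta$.
\end{itemize}
The Littlewood--Paley $g$-function is
$g(f)(x)\equiv\big(\int_0^\infty|Q_tf(x)|^2\,\frac{dt}t\big)^{1/2}$.
\end{defn}

\begin{rem}\label{r2.1}
These definitions cover all the operators of \cite{yyz}; take $\delta$ to be
the smallest exponent in the hypotheses there. Conditions
$(Q)_{\rm i}$--$(Q)_{\rm iii}$ of \cite[Section 6]{yyz} imply (Q1)--(Q3).
An approximation of the identity $S_t$ in the sense of \cite{yyz} satisfies
(T1) and $S_t1=1$. The perturbed families of \cite[Section 5]{yyz} satisfy,
for some such $S_t$,
\[
|T_t(x,y)-S_t(x,y)|\ls\min\{1,t/\rho(x)\}^\delta\,k_t(x,y).
\]
This gives (T1), and it gives (T2) on integration in $y$, by
Lemma \ref{l3.1}(iii) below.
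\end{rem}

\section{Localized BMO and BLO spaces}

\begin{defn}[\cite{yyz}]\label{d3.1}
The spaces $\BMO$ and $\BLO$ consist of the functions, integrable on balls
and real-valued in the second case, for which the respective quantities
\begin{align*}
\|f\|_{\BMO}&\equiv\sup_{B\notin\D}|f-f_B|_B+\sup_{B\in\D}|f|_B,\\
\|f\|_{\BLO}&\equiv\sup_{B\notin\D}\Big(f_B-\einf_Bf\Big)+\sup_{B\in\D}|f|_B
\end{align*}
are finite.
\end{defn}

If $\|f\|_{\BMO}\le1$, then $|f-f_B|_B\le2$ for every ball $B$. By the
John--Nirenberg inequality on spaces of homogeneous type \cite{cw77}, this
implies
\begin{equation}\label{3.1}
(|f-f_B|^2)_B\ls1\quad\text{for every ball }B.
\end{equation}
The first lemma collects the standard facts about means that we need.

\begin{lem}\label{l3.1}
Let $\|f\|_{\BMO}\le1$, let $B$ be a ball of radius $r$, and let $x\in B$. Then
\begin{itemize}
\item[\rm(i)] $|f_{B(x,t)}-f_B|\ls1+|\log(t/r)|$ for all $t>0$;
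\item[\rm(ii)] $|f_B|\ls1+\log^+(\rho(x)/r)$;
\item[\rm(iii)] $\int_\X k_r(x,y)\,[1+|f(y)-f_B|]\,d\mu(y)\ls1$;
\item[\rm(iv)] the function $h_B\equiv(f-f_B)\chi_{2B}$ satisfies
$\|h_B\|_{L^2(\X)}^2\ls\mu(B)$.
\end{itemize}
\end{lem}

\begin{proof}
For balls $B_1\subset B_2$ we have
$|f_{B_1}-f_{B_2}|\le2\mu(B_2)/\mu(B_1)$. Apply this to
$B\subset B(x,2r)$, noting that $B(x,2r)\subset3B$. Then pass from the radius
$2r$ to the radius $t$ in at most $2+|\log_2(t/r)|$ steps, each changing the
radius by a factor of at most $2$. This proves (i). Taking
$t=\max\{r,\rho(x)\}$ in (i) gives (ii).

Considering the least $j\ge0$ with $d(x,y)<2^jr$, we see from doubling that
\[
k_r(x,y)\ls\sum_{j\ge0}2^{-j\delta}\,
\frac{\chi_{B(x,2^jr)}(y)}{V_{2^jr}(x)}.
\]
By (i), the mean of $|f-f_B|$ over $B(x,2^jr)$ is $\ls1+j$, and (iii) follows.
Finally, (iv) follows from \eqref{3.1} for $2B$ and $|f_{2B}-f_B|\ls1$.
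\end{proof}

In particular, by (ii) and (iii), the integrals defining $T_tf(x)$, $P_tf(x)$
and $Q_tf(x)$ converge absolutely for every $x$ and $t$.

\begin{lem}\label{l3.2}
Let $F$ be measurable. Suppose that for each ball $B$ there are a real number
$c_B$ and a function $w_B\ge0$ such that
\begin{equation}\label{3.2}
c_B-C\le F\le c_B+C+w_B\quad\text{on }B,
\end{equation}
where $(w_B)_B\ls1$ for all $B$ and $|c_B|\ls1$ for $B\in\D$. Then
$\|F\|_{\BLO}\ls1$.
\end{lem}

\begin{proof}
We have $F_B-\einf_BF\le2C+(w_B)_B$ and $|F|_B\le|c_B|+C+(w_B)_B$.
\end{proof}

\section{Boundedness of the maximal operators}

\begin{thm}\label{t4.1}
Let $\mathcal M$ be any of $M$, $M_\rho$, $\HL$, $\HL_\rho$, $T^+$,
$T^+_\rho$, $P^+$ and $P^+_\rho$. For all $f\in\BMO$, real-valued in the first
two cases, we have $\mathcal Mf\in\BLO$ and
\[
\|\mathcal Mf\|_{\BLO}\le C\|f\|_{\BMO}.
\]
\end{thm}

\begin{proof}
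By scaling, assume $\|f\|_{\BMO}\le1$. Then $\||f|\|_{\BMO}\le2$, so the
estimates below also apply to $|f|$. For real $f$, put
\[
mf(x)\equiv\sup_{t>0}f_{B(x,t)},\qquad
m_\rho f(x)\equiv\sup_{0<t<\rho(x)}f_{B(x,t)}.
\]

We first show that $\mathcal Mf$ is $mf+O(1)$ or $m(|f|)+O(1)$.
Lemma \ref{l3.1}(i) gives $Mf\le mf+C$. For $t\ge\rho(x)$ we have
$f_{B(x,t)}\le1$, while $f_{B(x,\rho(x)/2)}\ge-C$ by Lemma \ref{l3.1}(ii).
Hence $mf\le m_\rho f+C$. Since $m_\rho f\le M_\rho f\le Mf$, the four
functions $mf$, $m_\rho f$, $Mf$ and $M_\rho f$ agree up to $O(1)$. This
settles the first four operators. Next,
\[
T_tf(x)-f_{B(x,t)}=T_t(f-f_{B(x,t)})(x)+f_{B(x,t)}[T_t1(x)-1]=O(1),
\]
by (T1) and Lemma \ref{l3.1}(iii) for the first term, and by (T2) and
Lemma \ref{l3.1}(ii) for the second. Together with Lemma \ref{l3.1}(i), this
gives
\[
|P_tf(x)-f_{B(x,t)}|\ls\int_0^\infty\big[1+|\log(2\sqrt s)|\big]\,d\nu(s)\ls1 .
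\]
As $0\le|f|_B-|f_B|\le2$ for every ball, both $|T_tf(x)|$ and $|P_tf(x)|$
equal $|f|_{B(x,t)}+O(1)$. Taking the supremum over all $t$, or over
$t<\rho(x)$, settles the other four operators.

Condition \eqref{3.2} is stable under bounded changes of $F$, so it remains to
verify it for $mf$ with $f$ real. Given $B\equiv B(x_0,r)$, put
\[
c_B\equiv\sup_{t\ge r}f_{B(x_0,t)}.
\]
This is finite by Lemma \ref{l3.1}(ii), and $|c_B|\le1$ if $B\in\D$. Let
$x\in B$. For $t\ge r$, Lemma \ref{l3.1}(i) gives
$f_{B(x,t)}=f_{B(x_0,t)}+O(1)$. For $t<r$ we have $B(x,t)\subset2B$, so
$f_{B(x,t)}=f_B+(h_B)_{B(x,t)}\le c_B+\HL(h_B)(x)$. Therefore
\[
c_B-C\le mf\le c_B+C+\HL(h_B)\quad\text{on }B.
\]
By the Cauchy--Schwarz inequality, the maximal theorem and
Lemma \ref{l3.1}(iv), the mean of $\HL(h_B)$ over $B$ is $\ls1$.
Lemma \ref{l3.2} completes the proof.
\end{proof}

\section{Boundedness of the Littlewood--Paley $g$-function}

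\begin{thm}\label{t5.1}
Assume {\rm(Q1)--(Q3)} and that $g$ is bounded on $L^2(\X)$. For all
$f\in\BMO$, we have $[g(f)]^2\in\BLO$ and
\[
\|[g(f)]^2\|_{\BLO}\le C\|f\|_{\BMO}^2 .
\]
\end{thm}

\begin{proof}
By scaling, assume $\|f\|_{\BMO}\le1$. Put
$\omega(s)\equiv\min\{s,1/s\}^{\delta/2}$. Then $\omega\le1$ and
\begin{equation}\label{5.1}
\int_0^\infty\omega(t/a)\,\frac{dt}t=\frac4\delta\quad\text{for every }a>0.
\end{equation}
By (Q1), Lemma \ref{l3.1}(iii) and (Q3), we have
$|Q_t1(x)|\ls\omega(t/\rho(x))^2$. Since $1+\log^+(2/s)\ls1/\omega(s)$,
Lemma \ref{l3.1}(ii) yields
\begin{equation}\label{5.2}
|f_{B'}\,Q_t1(x)|\ls\omega(t/\rho(x))
\quad\text{for every ball }B'\ni x\text{ of radius at least }t/2.
\end{equation}
Taking $B'=B(x,t)$ and using (Q1) and Lemma \ref{l3.1}(iii), we get
\begin{equation}\label{5.3}
|Q_tf(x)|\le|Q_t(f-f_{B'})(x)|+|f_{B'}\,Q_t1(x)|
\ls\min\{1,\rho(x)/t\}^{\delta/2}.
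\end{equation}

Now fix any ball $B\equiv B(x_0,r)$ and any $x\in B$. We claim that
\begin{equation}\label{5.4}
|Q_tf(x)-v(t)|\ls
\omega\Big(\frac tr\Big)+\omega\Big(\frac t{\rho(x)}\Big)
+\omega\Big(\frac t{\rho(x_0)}\Big),
\quad\text{where }
v(t)\equiv\begin{cases}Q_th_B(x),&t<2r,\\ Q_tf(x_0),&t\ge2r.\end{cases}
\end{equation}
For $t<2r$, we have
\[
Q_tf(x)-v(t)=\int_{\X\setminus2B}Q_t(x,y)[f(y)-f_B]\,d\mu(y)+f_B\,Q_t1(x).
\]
In the integral $d(x,y)>r$, so $V_r(x)\le V(x,y)$ and
$k_t(x,y)\le2^{1+\delta}(t/r)^\delta k_r(x,y)$. By (Q1) and
Lemma \ref{l3.1}(iii), the integral is therefore
$\ls(t/r)^\delta\ls\omega(t/r)$ in modulus. For $t\ge2r$, take
$B'\equiv B(x_0,t)$ and write
\[
Q_tf(x)-v(t)=\int_\X[Q_t(x,y)-Q_t(x_0,y)][f(y)-f_{B'}]\,d\mu(y)
+f_{B'}\,Q_t1(x)-f_{B'}\,Q_t1(x_0).
\]
By (Q2) and Lemma \ref{l3.1}(iii), this integral is
$\ls(r/t)^\delta\le\omega(t/r)$ in modulus. In both formulas the remaining
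terms are bounded by \eqref{5.2}. This proves \eqref{5.4}.

By \eqref{5.3} and \eqref{5.4}, both $|Q_tf(x)|$ and $|v(t)|$ are $\ls1$, so
\[
\big||Q_tf(x)|^2-|v(t)|^2\big|\ls|Q_tf(x)-v(t)|.
\]
Integrating against $dt/t$ and using \eqref{5.4} and \eqref{5.1}, we obtain
\[
[g(f)(x)]^2=c_B+\int_0^{2r}|Q_th_B(x)|^2\,\frac{dt}t+O(1),
\qquad c_B\equiv\int_{2r}^\infty|Q_tf(x_0)|^2\,\frac{dt}t .
\]
By \eqref{5.3}, $c_B$ is finite, and $c_B\ls1$ if $r\ge\rho(x_0)$. Thus
\eqref{3.2} holds for $F=[g(f)]^2$ with $w_B\equiv[g(h_B)]^2$. The
$L^2$-boundedness of $g$ and Lemma \ref{l3.1}(iv) give $(w_B)_B\ls1$.
Lemma \ref{l3.2} completes the proof.
\end{proof}

The estimate for $g(f)$ itself follows as in \cite{yyz}.

\begin{cor}\label{c5.1}
Under the hypotheses of Theorem \ref{t5.1}, $\|g(f)\|_{\BLO}\le C\|f\|_{\BMO}$
for all $f\in\BMO$.
\end{cor}

\begin{proof}
With $a\equiv\einf_Bg(f)\ge0$, we have $g(f)-a\le([g(f)]^2-a^2)^{1/2}$ almost
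everywhere on $B$. By the Cauchy--Schwarz inequality, each of the two suprema
in $\|g(f)\|_{\BLO}$ is at most the square root of the corresponding supremum
for $[g(f)]^2$.
\end{proof}

\section{Applications}

Let $\mathcal L\equiv-\Delta+W$ on $\mathbb R^n$, $n\ge3$, where
$W\not\equiv0$ is nonnegative and satisfies a reverse H\"older inequality of
order $q>n/2$. Put
\[
\rho(x)\equiv\sup\{r>0:\ r^2W_{B(x,r)}\le1\},\qquad
T_t\equiv e^{-t^2\mathcal L},\qquad
Q_t\equiv-t^2\mathcal Le^{-t^2\mathcal L}.
\]
Then $P_t=e^{-t\sqrt{\mathcal L}}$, and $g$ is bounded on $L^2(\mathbb R^n)$
by the spectral theorem. The known heat kernel estimates collected in
\cite[Proposition 7.1]{yyz} give (T1), (T2) and (Q1)--(Q3) for some $\delta>0$.
Hence Theorems \ref{t4.1} and \ref{t5.1} and Corollary \ref{c5.1} recover
\cite[Proposition 7.2]{yyz}. By Remark \ref{r2.1}, the applications in
\cite[Section 7]{yyz} to degenerate Schr\"odinger operators, Heisenberg groups
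and nilpotent Lie groups follow in the same way from the kernel estimates given
there. Those estimates serve only to check the hypotheses in these examples,
and we do not reprove them.

\end{document}
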